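\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Vanishing of the Third Moment for Eigenfunctions of the Stadium and Other Planar Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berry's random wave model predicts that the third moment of the high-frequency eigenfunctions of a chaotic billiard tends to zero. We prove this for the Dirichlet problem in every Bunimovich stadium, in the Sinai billiard and in every dispersing table without cusps. The result holds for the full sequence of eigenfunctions, up to the boundary, and at every scale larger than the wavelength. It also holds for analytic and for generic smooth strictly convex tables, while it fails in the equilateral triangle. The proof shows that a non-zero limit requires three parallel beams at mutual angles $2\pi/3$, each carrying a positive amount of mass, and that curved walls rule out such beams.

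\begin{itemize}
\item \textbf{Keywords and Phrases:} Berry's conjecture; Cubic moments; Chaotic billiards; Semiclassical measures; Rellich identities.
\item \textbf{AMS Classification:} 35P20; 58J51, 81Q50, 37C83.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Berry \cite{Ber} conjectured that the high-frequency eigenfunctions of a classically chaotic system have a Gaussian value distribution. Let $e_j$ be the real, $L^2$-normalized Dirichlet eigenfunctions of a planar domain $\Omega$. In terms of moments, the prediction is that
\begin{equation}\label{berry}
\int_\Omega \psi\, e_j^q\,dx\longrightarrow \frac{\mathbb E[Z^q]}{|\Omega|^{q/2}}\int_\Omega\psi\,dx,\qquad Z\sim\mathcal N(0,1),
\end{equation}
for smooth $\psi$. The standard models are the billiards of Sinai \cite{Sin} and Bunimovich \cite{Bun}, and numerical tests of Gaussianity in the stadium go back to McDonald and Kaufman \cite{MK}. For $q=2$, \eqref{berry} holds along a subsequence of density one whenever the billiard flow is ergodic \cite{GL,ZZ}. For the full sequence it is false in almost every stadium of a standard one-parameter family, see Hassell \cite{Has} and Li and Liu \cite{LL}.

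The case $q=3$ is the first one which is not quadratic in the eigenfunction. On the modular surface it was proved for Hecke--Maass forms by Watson \cite{Wat} and, with weights, by Huang \cite{Hua}. Recently Wang and Zhang \cite{WZ} proved it on every closed surface whose curvature is non-zero almost everywhere, with the sharp rate $\lambda^{-1/6}$ if the curvature never vanishes. Their argument is local and relies on curvature. No local argument can work in a billiard: if three unit vectors satisfy $\theta_1+\theta_2+\theta_3=0$, then $\sum_i\cos(\lambda\theta_i\cdot x)$ solves the Helmholtz equation in the plane, and its cube has mean $3/2$. To our knowledge, the case $q=3$ has remained open for every chaotic billiard.

We prove \eqref{berry} with $q=3$ for the classical chaotic billiards, with no exceptional subsequence. The next subsection fixes the setting.

\subsection{Billiard tables and their eigenfunctions}

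\begin{condition}\label{table}
The set $\Omega\subset\R^2$ is bounded, open and connected, and it lies on one side of its boundary. The boundary is a finite disjoint union of simple closed curves. Each of them consists of finitely many compact regular $C^\infty$ curves (the \emph{sides}), which meet at their endpoints (the \emph{vertices}) with interior angles in $(0,2\pi)$.
\end{condition}

Such a set is called a \emph{table}. The angle $\pi$ is allowed, so that the stadium is a table with four vertices. Throughout, $\{e_j\}$ is an arbitrary orthonormal basis of real Dirichlet eigenfunctions,
$$
-\Delta e_j=\lambda_j^2e_j\ \text{ in }\Omega,\qquad e_j=0\ \text{ on }\partial\Omega,
$$
and each $e_j$ is extended by zero to $\R^2$.

\subsubsection{Third moments above the wavelength}

Let $\mathcal B(\kappa)$ be the set of functions $\psi$ on $\R^2$ such that $\|\psi\|_\infty\le1$ and the distribution $\widehat\psi$ is supported in $\{|\xi|\le\kappa\}$. We set
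$$
S(e,\kappa):=\sup_{\psi\in\mathcal B(\kappa)}\Big|\int_\Omega\psi\,e^3\,dx\Big| .
$$

\begin{definition}
A sequence of eigenfunctions has \emph{vanishing third moments} if $S(e_j,\kappa_j)\to0$ for every sequence $\kappa_j=o(\lambda_j)$.
\end{definition}

\begin{remark}\label{conseq}
This property implies that
\begin{equation}\label{smooth}
\int_\Omega\psi\,e_j^3\,dx\to0\qquad\text{for every }\psi\in C^\infty(\R^2).
\end{equation}
Indeed, we may take $\psi$ compactly supported. It then differs by $O(\lambda_j^{-2})$, uniformly, from a bounded multiple of an element of $\mathcal B(\lambda_j^{1/2})$. Moreover $\int|e_j|^3\le C\lambda_j$, by the Ladyzhenskaya inequality
\begin{equation}\label{lady}
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2 .
\end{equation}
The property is also a statement on small scales. Let $\eta$ be a Schwartz function with $\widehat\eta$ compactly supported, and let $\eta_r=r^{-2}\eta(\cdot/r)$. By duality, $\|\eta_{r_j}*e_j^3\|_{L^1}\to0$ whenever $\lambda_jr_j\to\infty$.
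\end{remark}

\subsubsection{Transient directions}

We identify unit vectors with angles. A collision of the billiard flow is \emph{regular} if it is transversal and does not occur at a vertex. A forward trajectory is \emph{regular} if all its collisions are regular and their times do not accumulate. An \emph{equilateral triple} is a set of directions $\{\theta,\theta+2\pi/3,\theta+4\pi/3\}$.

\begin{definition}
A direction $\theta\in\Sp$ is \emph{transient} if, for almost every $x\in\Omega$, the forward trajectory of $(x,\theta)$ is regular and has direction $\theta$ only during a bounded set of times.
\end{definition}

\begin{condition}\label{trans}
Every equilateral triple contains a transient direction.
\end{condition}

\noindent\textbf{Some conventions.} The constants $c,C>0$ may change from line to line. They may depend on $\Omega$ and on fixed cutoff functions, but not on the eigenfunction, on $\psi$, or on the parameters $r,\delta,N,\varepsilon$ below. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $D=-i\nabla$.

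\section{Main results}

\subsection{Chaotic and convex tables}

A \emph{Sinai--Bunimovich table} is a table in which every side is of one of three types:
\begin{itemize}
\item \emph{flat}, that is, a segment;
\item \emph{dispersing}, that is, curved away from $\Omega$ with nowhere vanishing curvature;
\item \emph{circular}, that is, an arc of a circle whose open disc is contained in $\Omega$.
\end{itemize}
A direction $\theta$ is \emph{free} if, for a set of $x$ of positive area, the forward trajectory of $(x,\theta)$ is regular and meets only flat sides.

\begin{theorem}\label{uno}
Let $\Omega$ be a Sinai--Bunimovich table in which no equilateral triple consists of free directions. Then the full sequence $\{e_j\}$ has vanishing third moments. This applies in particular to
\begin{itemize}
\item[(a)] every Bunimovich stadium;
\item[(b)] a square with one or more disjoint smooth convex obstacles of positive curvature removed from its interior;
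\item[(c)] every table all of whose sides are dispersing.
\end{itemize}
\end{theorem}

Thus \eqref{berry} holds for $q=3$ even in those stadia where it fails for $q=2$.

\begin{remark}
Write $e_j^\pm$ for the positive and negative parts of $e_j$. Since $\int|e_j|^3\ge|\Omega|^{-1/2}$, the choice $\psi=1$ in \eqref{smooth} gives $\|e_j^+\|_3/\|e_j^-\|_3\to1$. On closed manifolds, such ratios were studied by Jakobson and Nadirashvili \cite{JN}.
\end{remark}

Chaos is not needed. Let $\mathcal H$ be the space of convex tables with smooth boundary of positive curvature, endowed with the $C^\infty$ topology of support functions. It is a Baire space.

\begin{theorem}\label{due}
The full sequence $\{e_j\}$ has vanishing third moments for every $\Omega\in\mathcal H$ with real-analytic boundary, and for every $\Omega$ in a dense $G_\delta$ subset of $\mathcal H$.
\end{theorem}

\subsection{General tables}

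Both results are consequences of the following one.

\begin{theorem}\label{tre}
There is an absolute constant $c_0>0$ such that the following holds for every table $\Omega$.
\begin{itemize}
\item[(i)] $\sup_jS(e_j,c_0\lambda_j)<\infty$.
\item[(ii)] If Condition \ref{trans} holds, the full sequence $\{e_j\}$ has vanishing third moments.
\item[(iii)] If the billiard flow is ergodic, a subsequence of density one has vanishing third moments.
\end{itemize}
\end{theorem}

Condition \ref{trans} cannot be dropped from (ii).

\begin{proposition}\label{triangle}
The equilateral triangle has a sequence of normalized Dirichlet eigenfunctions along which $\int_\Omega e^3\,dx$ converges to a positive limit.
\end{proposition}

\section{Outline of the paper}

Section \ref{angular} contains the analytic estimates, which hold for all tables. The billiard dynamics enters in Section \ref{proofs}, where the main results are proved. Two estimates based on the Rellich identity are proved in the Appendix.

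\subsection{Overview of the proofs}

\subsubsection{Resonant triples}

We cut an eigenfunction into pieces travelling in narrow ranges of directions. Only triples of pieces at mutual angles close to $2\pi/3$ contribute to the third moment. Any two pieces in such a triple are transversal, so that their product is bounded in $L^2$ by a classical estimate \cite{Fef}. The contribution of a triple is therefore small as soon as one of its three pieces has small mass outside a set of small area.

In the limit, the only obstruction is a semiclassical measure which gives absolutely continuous mass to each direction of an equilateral triple. By recurrence, such a parallel beam has to become parallel again at arbitrarily large times. In the tables of Theorems \ref{uno} and \ref{due}, this does not happen once the beam has met a curved side.

\subsubsection{The boundary layer}

Near the boundary we use a Whitney decomposition. At least two of the three directions in a resonant triple are transversal to the boundary. The corresponding pieces are controlled by the normal derivative alone, which does not concentrate in thin layers. The third piece may be a whispering gallery wave, and for it a small-ball estimate is enough. As a result, the layer of width $\delta$ contributes $O(\delta^{1/6}+\lambda^{-1/6})$.

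\subsection{Discussion}

The examples can be summarized as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
table & non-transient directions & third moments\\ \hline
stadium & the two bouncing ball directions & vanish\\ \hline
square with obstacles & contained in the rational directions & vanish\\ \hline
dispersing & none & vanish\\ \hline
analytic or generic in $\mathcal H$ & none & vanish\\ \hline
equilateral triangle & contain an equilateral triple & need not vanish\\ \hline
\end{tabular}
\end{center}

The closest earlier work is \cite{WZ}. It contains the uniform bound in the interior, the flat counterexample on a torus, and the use of H\"older's inequality with an $L^4$ weight that we make in \eqref{split}. The control of three-wave resonances by weak limits is also the theme of trilinear compensated compactness \cite{JMR}. Our multiplier arguments follow Rellich \cite{Rel} and Morawetz \cite{Mor}. Related non-concentration estimates are due to Hassell and Tao \cite{HT} and to Christianson and Toth \cite{CT}. The wavefront computation in Section \ref{pfuno} is the usual defocusing mechanism \cite{Bun,Woj}.

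The new points are the reduction to parallel beams, their exclusion by recurrence, and the cubic estimate up to the boundary and the vertices. For comparison with Theorem \ref{tre}(i), the sharp $L^3$ bound of Smith and Sogge \cite{SS} gives only $O(\lambda^{1/3})$ for the third moment in a smooth domain.

Unlike \cite{WZ}, we obtain no rate of convergence. We do not treat cusps, other boundary conditions, or moments of order $q\ge4$.

\section{Angular decompositions}\label{angular}

For $\lambda\ge1$ we use the norm
$$
\|f\|_*:=\big\|\big(1+\big||\xi|-\lambda\big|\big)\widehat f\,\big\|_{L^2}.
$$

\begin{lemma}\label{bil}
Let $I,J\subset\Sp$ be arcs such that $|\sin(\theta-\theta')|\ge1/2$ on $I\times J$. If $\widehat f$ and $\widehat g$ are supported in the cones over $I$ and $J$ respectively, then $\|fg\|_2\le C\|f\|_*\|g\|_*$.
\end{lemma}

\begin{proof}
In polar coordinates, $f=\int_0^\infty f_\tau\,d\tau$ with $f_\tau(x)=c\int_Ie^{i\tau x\cdot\theta}\widehat f(\tau\theta)\,\tau\,d\theta$, and likewise for $g$. The map $(\theta,\theta')\mapsto\tau\theta+\tau'\theta'$ has Jacobian $\tau\tau'|\sin(\theta-\theta')|$. It is injective on $I\times J$, because the two preimages of a point in $\Sp\times\Sp$ have opposite signs of $\sin(\theta-\theta')$. Plancherel's theorem gives
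$$
\|f_\tau g_{\tau'}\|_2\le C\,A_f(\tau)A_g(\tau'),\qquad A_f(\tau)^2:=\int_I|\widehat f(\tau\theta)|^2\,\tau\,d\theta .
$$
We integrate in $\tau,\tau'$, and note that $\int A_f\,d\tau\le C\|f\|_*$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Reduction to resonant triples}

Let $N$ be a large integer. Cover $\Sp$ by the $N$ closed arcs $I$ of length $4\pi/N$ centred at the multiples of $2\pi/N$, and let $\{\zeta_I\}$ be a smooth partition of unity subordinate to them. Fix a smooth $\zeta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We set
$$
a_I(\xi):=\zeta_I(\xi/|\xi|)\,\zeta\big(N(|\xi|-1)\big),\qquad v_I:=a_I(D/\lambda)v .
$$

A triple $(I,J,K)$ is \emph{resonant} if $|\theta_1+\theta_2+\theta_3|\le4/N$ for some $(\theta_1,\theta_2,\theta_3)\in I\times J\times K$. In that case $|\theta_1+\theta_2|=1+O(1/N)$, and similarly for the other pairs. Hence any two directions taken from two of the three arcs make an angle $2\pi/3+O(1/N)$. It follows that there is an absolute $N_0$ such that, for $N\ge N_0$:
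\begin{itemize}
\item[(R1)] each arc belongs to at most $C$ resonant triples;
\item[(R2)] Lemma \ref{bil} applies to any two arcs of a resonant triple;
\item[(R3)] for any unit vector $\nu$, at least two arcs of a resonant triple are contained in $\{|\theta\cdot\nu|\ge1/4\}$.
\end{itemize}
We define $c_0:=1/N_0$.

\begin{lemma}\label{res}
Let $\lambda\ge1$, let $\Delta u+\lambda^2u=0$ in $B(0,2)$, and let $m:=\|u\|_{L^2(B(0,2))}$. Let $\chi\in C_c^\infty(B(0,1))$ and $v:=\chi u$. Then, for $N\ge N_0$ and $\psi\in\mathcal B(\lambda/N)$,
\begin{gather}
\sum_I\|v_I\|_*^2\le\|v\|_*^2\le Cm^2,\label{star}\\
\Big|\int\psi v^3\Big|\le\sum_{(I,J,K)\ \mathrm{resonant}}\int|v_Iv_Jv_K|+CN^3\lambda^{-2}m^3 .\label{ressum}
\end{gather}
The constants depend on finitely many derivatives of $\chi$.
\end{lemma}

\begin{proof}
All the derivatives of $u$ solve the same equation. Hence Caccioppoli's inequality gives $\|\partial^\beta u\|_{L^2(B(0,1))}\le C_\beta\lambda^{|\beta|}m$. Moreover, $(\Delta+\lambda^2)^kv$ is a linear combination of terms $\partial^\alpha\chi\,\partial^\beta u$ with $|\beta|\le k$. Since $||\xi|^2-\lambda^2|\ge\lambda||\xi|-\lambda|$, we obtain
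\begin{equation}\label{conc}
\big\|\,||\xi|-\lambda|^k\,\widehat v\,\big\|_2\le C_km,\qquad k\ge0 .
\end{equation}
Together with $\sum_Ia_I^2\le1$, this gives \eqref{star}.

Let $v_0:=\sum_Iv_I$. The spectrum of $v-v_0$ lies in $\{||\xi|-\lambda|\ge\lambda/(2N)\}$, so that $\|v-v_0\|_2\le C(N/\lambda)^3m$ by \eqref{conc}. By \eqref{lady}, $\|v\|_4^2+\|v_0\|_4^2\le C\lambda m^2$. Therefore $\|v^3-v_0^3\|_1\le CN^3\lambda^{-2}m^3$.

Finally, expand $v_0^3$. If $(I,J,K)$ is not resonant, the spectrum of $v_Iv_Jv_K$ does not meet the closed ball of radius $\lambda/N$, and so $\int\psi v_Iv_Jv_K=0$.
\end{proof}

In the next bound, two of the three factors involve only the derivative in one prescribed direction.

\begin{lemma}\label{onedir}
Let $\Delta e+\lambda^2e=0$ in $B(x_0,2r)$, with $\lambda r\ge1$. Let $\chi\in C_c^\infty(B(x_0,r))$ satisfy $|\partial^\alpha\chi|\le C_\alpha r^{-|\alpha|}$. For a unit vector $\nu$, set
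$$
m:=\|e\|_{L^2(B(x_0,2r))},\qquad m_\nu:=\lambda^{-1}\big(\|\partial_\nu e\|_{L^2(B(x_0,2r))}+r^{-1}m\big).
$$
Then $\big|\int\psi\chi^3e^3\big|\le Cr^{-1}m\,m_\nu^2$ for every $\psi\in\mathcal B(c_0\lambda)$.
\end{lemma}

\begin{proof}
Replace $e$ by $u(y)=r\,e(x_0+ry)$ and $\lambda$ by $\lambda r$. This preserves $m$ and $m_\nu$ and accounts for the factor $r^{-1}$, so we may assume that $x_0=0$ and $r=1$. We use \eqref{ressum} with $N=N_0$. Since $m\le\lambda m_\nu$, the error term is at most $Cm\,m_\nu^2$.

Applying \eqref{star} to both terms of $\partial_\nu v=\chi\,\partial_\nu u+(\partial_\nu\chi)u$, we find $\|\partial_\nu v\|_*\le C\lambda m_\nu$. Consider a resonant triple, and let $J,K$ be two of its arcs as in (R3). On the spectra of $v_J$ and $v_K$ we have $|\xi\cdot\nu|\ge\lambda/8$, so that $\|v_J\|_*+\|v_K\|_*\le Cm_\nu$. By Lemma \ref{bil},
$$
\int|v_Iv_Jv_K|\le\|v_I\|_2\|v_Jv_K\|_2\le Cm\,m_\nu^2 .
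$$
The number of triples is bounded, and the lemma follows.
\end{proof}

\subsection{The boundary layer}

In this subsection $e$ is a real normalized Dirichlet eigenfunction with frequency $\lambda\ge1$. By adding vertices of angle $\pi$, we may assume that every side is an arc with two distinct endpoints.

Let $\Gamma$ be a side of length $\ell$, with arclength parametrization $\gamma(\sigma)$ and inward unit normal $\nu(\sigma)$. We use the normal coordinates $x=\gamma(\sigma)+s\nu(\sigma)$. For small $r$ we set
$$
\rho:=r^{2/3},\qquad U_r(\Gamma):=\{2\rho\le\sigma\le\ell-2\rho,\ 0<s\le r\}.
$$
Considering a nearest boundary point, we see that
\begin{equation}\label{cover}
\{x\in\Omega:d(x)\le r\}\subset\bigcup_\Gamma U_r(\Gamma)\ \cup\bigcup_{z\text{ vertex}}B(z,3\rho).
\end{equation}
The following two lemmas are proved in the Appendix.

\begin{lemma}\label{ball}
For every $x_0\in\R^2$ and $r\ge1/\lambda$,
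$$
\int_{B(x_0,r)}\big(e^2+\lambda^{-2}|\nabla e|^2\big)\le Cr .
$$
Moreover, $\|e\|_\infty\le C\lambda^{1/2}$.
\end{lemma}

\begin{lemma}\label{layer}
There is $r_0=r_0(\Omega)>0$ such that, for $1/\lambda\le r\le r_0$ and every side $\Gamma$,
$$
\int_{U_r(\Gamma)}\big(|\partial_se|^2+r^{-2}e^2\big)\le C\lambda^2r .
$$
\end{lemma}

Choose a Whitney family of balls $B_Q=B(x_Q,r_Q)$, with $r_Q=d(x_Q)/10$, such that the doubled balls $2B_Q$ have bounded overlap. Let $\phi_Q\ge0$ be the associated bump functions, and put $\chi_Q:=\phi_Q/(\sum_{Q'}\phi_{Q'}^3)^{1/3}$. Then
$$
\chi_Q\in C_c^\infty(B_Q),\qquad|\partial^\alpha\chi_Q|\le C_\alpha r_Q^{-|\alpha|},\qquad\sum_Q\chi_Q^3=1\ \text{ in }\Omega .
$$
For each $\delta>0$, only finitely many $Q$ have $r_Q>\delta$.

\begin{proposition}\label{bdry}
There is $\delta_0>0$ such that, for $\delta\le\delta_0$, $\lambda\ge1/\delta_0$ and $\psi\in\mathcal B(c_0\lambda)$,
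$$
\sum_{Q:\,r_Q\le\delta}\Big|\int\psi\chi_Q^3e^3\Big|\le C\big(\delta^{1/6}+\lambda^{-1/6}\big).
$$
\end{proposition}

\begin{proof}
For dyadic $r$, let $\mathcal Q_r$ be the set of those $Q$ with $r/24<r_Q\le r/12$. If $Q\in\mathcal Q_r$, then $2B_Q\subset\{d\le r\}$.

The families with $r<24/\lambda$ contribute at most $\int_{\{d\le24/\lambda\}}|e|^3$. By \eqref{cover} and Lemmas \ref{ball} and \ref{layer}, this is bounded by
$$
\|e\|_\infty\int_{\{d\le24/\lambda\}}e^2\le C\lambda^{1/2}\big(\lambda^{-1}+\lambda^{-2/3}\big)\le C\lambda^{-1/6}.
$$

Now let $24/\lambda\le r\le24\delta$. We apply Lemma \ref{onedir} to each $Q\in\mathcal Q_r$, with a unit vector $\nu_Q$ to be chosen. Denote the two quantities in that lemma by $m_Q$ and $m_Q'$. By Lemma \ref{ball}, $m_Q\le Cr^{1/2}$. Hence $\mathcal Q_r$ contributes at most
\begin{equation}\label{scale}
Cr^{-1/2}\sum_{Q\in\mathcal Q_r}(m_Q')^2 .
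\end{equation}

If $x_Q$ is within $5\rho$ of a vertex $z$, we choose $\nu_Q$ arbitrarily. The ball $2B_Q$ lies in $B(z,6\rho)$. By bounded overlap and Lemma \ref{ball}, the sum of $(m_Q')^2$ over these $Q$ is at most $C\rho$.

For any other $Q$, let $y\in\Gamma$ be a boundary point nearest to $x_Q$, and let $\nu_Q$ be the inward normal at $y$. Since there are no cusps, the other sides are at distance at least $c\rho$ from $y$, and $c\rho>3r$ if $\delta_0$ is small. Thus $2B_Q\subset U_r(\Gamma)$, and $|\partial_{\nu_Q}e-\partial_se|\le Cr|\nabla e|$ on $2B_Q$. By Lemma \ref{layer} and $\|\nabla e\|_2=\lambda$, the sum of $(m_Q')^2$ over these $Q$ is at most $C(r+r^2)$.

Therefore \eqref{scale} is at most $Cr^{-1/2}(\rho+r)\le Cr^{1/6}$. We conclude by summing over $r$.
\end{proof}

\subsection{The interior}

Every sequence of eigenfunctions with $\lambda_j\to\infty$ has a subsequence which admits a \emph{semiclassical measure} \cite{GL}, \cite[Chapter 5]{Zwo}. This is a measure $\mu$ on $\Omega\times\Sp$, of mass at most one, such that
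\begin{equation}\label{scm}
\big\|f\,a(D/\lambda_j)(\chi e_j)\big\|_2^2\longrightarrow\int|f(x)a(\theta)\chi(x)|^2\,d\mu(x,\theta)
\end{equation}
for all $\chi\in C_c^\infty(\Omega)$, all $a\in C_c^\infty(\R^2)$, and all smooth $f$ which are bounded together with their derivatives.

For $\theta\in\Sp$, define a measure on $\Omega$ by $\mu_\theta(E):=\mu(E\times\{\theta\})$. We say that $\theta$ is \emph{charged} if $\mu_\theta$ has a non-zero absolutely continuous part.

\begin{proposition}\label{inter}
Suppose that a sequence $e_j$ has semiclassical measure $\mu$, and that no equilateral triple consists of charged directions. Then the sequence has vanishing third moments.
\end{proposition}

\begin{proof}
Let $\kappa_j=o(\lambda_j)$ and $\psi_j\in\mathcal B(\kappa_j)$. By Proposition \ref{bdry}, it suffices to prove that $\int\psi_jv^3\to0$ for $v=\chi_Qe_j$, with $Q$ fixed. After a dilation, Lemma \ref{res} applies to $v$, with constants depending on $Q$.

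Only countably many of the measures $\mu_\theta$ are non-zero. Hence the sum $\mu_s$ of $\mu_\theta$ over the uncharged directions is a finite singular measure. Given $\varepsilon>0$, we can therefore find $g\in C_c^\infty(\R^2)$ with
$$
0\le g\le1,\qquad\|g\|_4\le\varepsilon,\qquad\int(1-g)^2\,d\mu_s\le\varepsilon^2 .
$$
Let $\mu'$ be the image on $\Sp$ of the measure $(1-g)^2\mu$. By assumption, every equilateral triple contains a direction $\theta$ with $\mu'(\{\theta\})\le\varepsilon^2$.

We claim that, for $N$ large, every resonant triple contains an arc $I$ with $\mu'(I)\le2\varepsilon^2$. Otherwise there are resonant triples, with $N\to\infty$, all of whose arcs have mass greater than $2\varepsilon^2$. A subsequence of them converges to an equilateral triple. Each point of that triple is an atom of $\mu'$ of mass at least $2\varepsilon^2$, which is a contradiction.

Fix such an $N$, and label each resonant triple so that $I$ is an arc given by the claim. By \eqref{scm}, $\|(1-g)v_I\|_2\le2\varepsilon$ for large $j$. H\"older's inequality and Lemma \ref{bil} give
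\begin{align}
\int|v_Iv_Jv_K|&\le\|(1-g)v_I\|_2\|v_Jv_K\|_2+\|g\|_4\big(\|v_Iv_J\|_2\|v_Jv_K\|_2\|v_Kv_I\|_2\big)^{1/2}\label{split}\\
&\le C\varepsilon\,(1+\|v_I\|_*)\,\|v_J\|_*\|v_K\|_* .\notag
\end{align}
By (R1) and \eqref{star}, the sum over all resonant triples is at most $C\varepsilon$, with $C$ independent of $N$. For large $j$ we have $\kappa_j\le\lambda_j/N$, so \eqref{ressum} gives $\limsup_j|\int\psi_jv^3|\le C\varepsilon$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{tre}}

Let $\Phi_t$ be the billiard flow. Let $\mathcal R_t\subset\Omega\times\Sp$ be the open set of points whose trajectory has finitely many collisions during $[0,t]$, all of them regular, and lies in $\Omega$ at time $t$. We use the reflection law for semiclassical measures of Dirichlet eigenfunctions \cite{GL,ZZ,Bur}:
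\begin{equation}\label{inv}
\mu(\Phi_tA)=\mu(A)\qquad\text{for every Borel set }A\subset\mathcal R_t .
\end{equation}
This is Egorov's theorem along transversally reflected rays. It involves only a neighbourhood of each such ray, so that vertices and glancing rays play no role in it.

\begin{lemma}\label{recur}
A transient direction is not charged by any semiclassical measure.
\end{lemma}

\begin{proof}
Let $\theta$ be transient. For an integer $T\ge1$, let $A\subset\Omega\times\{\theta\}$ be the Borel set of points whose forward trajectory is regular and does not have direction $\theta$ at any time greater than $T$.

A regular trajectory lies on the boundary only at countably many times. By Fubini's theorem, $\mu(A\setminus\mathcal R_t)=0$ for almost every $t>0$. Choose such times $t_1<t_2<\cdots$ with $t_{k+1}-t_k>T$. By \eqref{inv}, each of the sets $\Phi_{t_k}(A\cap\mathcal R_{t_k})$ has measure $\mu(A)$.

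These sets are pairwise disjoint. Indeed, suppose that $\Phi_{t_k}z=\Phi_{t_l}z'$ with $z,z'\in A$ and $l>k$. Then $\Phi_{t_l-t_k}z'=z$ has direction $\theta$, contrary to the definition of $A$. As $\mu$ is finite, it follows that $\mu(A)=0$.

The union of the sets $A$ over $T$ has full area in $\Omega\times\{\theta\}$. Hence $\mu_\theta$ is singular.
\end{proof}

We now prove the three parts of the theorem.

(i) We may assume that $\lambda_j$ is large. Apply Proposition \ref{bdry} with $\delta=\delta_0$, and Lemma \ref{onedir} to the finitely many remaining balls.

(ii) Every subsequence has a further subsequence which admits a semiclassical measure. By Condition \ref{trans} and Lemma \ref{recur}, Proposition \ref{inter} applies to it. Hence $S(e_j,\kappa_j)\to0$ along the full sequence.

(iii) By the quantum ergodicity theorem for piecewise smooth domains \cite{ZZ}, a subsequence of density one has the normalized Liouville measure as its semiclassical measure. This measure charges no direction, and Proposition \ref{inter} applies. \qed

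\subsection{Proof of Theorem \ref{uno}}\label{pfuno}

By Theorem \ref{tre}(ii), the first assertion follows once we show that every direction $\theta$ which is not free is transient. In a Sinai--Bunimovich table collision times cannot accumulate, because there are no cusps \cite[\S2.4]{CM}.

Fix an open segment in $\Omega$ orthogonal to $\theta$, parametrized by arclength $p$, and consider the trajectories which leave it with direction $\theta$. Let $P_k$ be the open set of those $p$ for which the first $k$ collisions are regular. On $P_k$, the line $L_k(p)$ followed after the $k$-th collision and its direction $\theta_k(p)$ are smooth in $p$.

Let $y(t)$ be the transversal component of the derivative of the trajectory with respect to $p$, and let $G=y'/y$. Then $y(0)=1$ and $y'(0)=0$. Between collisions $y''=0$, and $\partial_p\theta_k=\pm y'$. At a regular collision $|y|$ is continuous, and the mirror equation \cite[Chapter 3]{CM} reads
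$$
G^+=G^-+\frac{2\mathcal K}{\cos\varphi}.
$$
Here $\varphi$ is the angle of incidence, measured from the normal. We have $\mathcal K=0$ on flat sides, $\mathcal K>0$ on dispersing sides, and $\mathcal K=-1/R$ on a circular side of radius $R$.

In the circular case we put $h=R\cos\varphi$, so that $G^+=G^--2/h$. The incoming and outgoing lines cut chords of length $2h$ from the disc. Since the open disc lies in $\Omega$, the previous collision (if any) and the next one are at distance at least $2h$.

\begin{lemma}\label{cone}
At every collision, up to and including the first non-regular one, $y\ne0$ and $G^-\ge0$. At every regular circular collision, $G^-<1/h$. From the first regular collision with a curved side onwards, $G^+\neq0$.
\end{lemma}

\begin{proof}
We argue by induction. At the first collision $y=1$ and $G^-=0$. Consider a regular collision at which the claims hold. Let $\tau$ be the time to the next collision, and mark the quantities at that collision by a tilde.

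If the side is flat or dispersing, then $G^+\ge0$, strictly so in the dispersing case. Hence $\tilde y\ne0$ and $\tilde G^-=G^+/(1+\tau G^+)\in[0,1/\tau)$, and $\tilde G^->0$ if $G^+>0$. If the next collision is regular and circular, then $\tau\ge2\tilde h$, so that $\tilde G^-<1/\tilde h$.

If the side is circular, then $G^+<-1/h$. Thus $y$ vanishes after a time $t_0=-1/G^+<h$. Since $\tau\ge2h$, we have $\tilde y\ne0$ and $\tilde G^-=1/(\tau-t_0)>0$. If the next collision is regular and circular, then $\tau\ge\max(2h,2\tilde h)\ge h+\tilde h$, so that $\tilde G^-<1/\tilde h$.

In particular, $G^->0$ at all the collisions which follow a curved one. By the mirror equation, $G^+\ne0$ at those collisions too.
\end{proof}

We claim that only countably many $p$ have a non-regular collision. Let $p_0\in P_k$ be such that the next collision is not regular. There are two possibilities.
\begin{itemize}
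\item The collision occurs at a vertex $z$. The signed distance from $z$ to $L_k(p)$ has derivative $\pm y\ne0$ at $p_0$. So the parameters in $P_k$ whose next collision is at $z$ form a discrete set.
\item The collision is a tangency at an interior point of a side, which must be dispersing. Cover the dispersing sides by finitely many short arcs. On the relevant arc, let $z(p)$ be the point where the tangent is parallel to $L_k(p)$. Since $z'(p_0)$ is parallel to $L_k(p_0)$, the signed distance from $z(p)$ to $L_k(p)$ again has derivative $\pm y\neq0$. So each arc gives a discrete set of parameters.
\end{itemize}
This proves the claim.

Furthermore, if one of the first $k$ collisions is with a curved side, then $\partial_p\theta_k\ne0$ by Lemma \ref{cone}. Hence $\theta_k(p)=\theta$ for only countably many such $p$.

By Fubini's theorem, for almost every $x\in\Omega$ the trajectory of $(x,\theta)$ is therefore regular, and either it meets only flat sides, or it never has direction $\theta$ after its first collision with a curved side. If $\theta$ is not free, it is transient.

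It remains to check the examples, all of which are Sinai--Bunimovich tables.

(a) Reflections in the flat sides of a stadium preserve the component of the velocity parallel to them. Hence only the two directions orthogonal to these sides can be free.

(b) A trajectory which meets only the sides of the square unfolds to a half-line on a square torus that avoids an open set. Its direction is therefore that of an integer vector. Two integer vectors cannot make an angle $2\pi/3$, because $\tan(2\pi/3)$ is irrational.

(c) There are no free directions. \qed

\subsection{Proof of Theorem \ref{due}}

If $\Omega\in\mathcal H$, every trajectory starting in $\Omega$ is regular \cite{Hal}. Parametrize the lines of direction $\theta$ which meet $\Omega$ affinely by $p\in(0,1)$. Let $\theta_k(\theta,p)$ be the direction after $k$ reflections, and set
$$
Z_k(\Omega,\theta):=\{p\in(0,1):\theta_k(\theta,p)=\theta\},\qquad F_k(\Omega):=\sup_\theta|Z_k(\Omega,\theta)| .
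$$
If $F_k(\Omega)=0$ for all $k\ge1$, then every direction is transient, and Theorem \ref{tre}(ii) applies.

The $i$-th reflection rotates the direction counterclockwise by $2\omega_i$, where $\omega_i\in(0,\pi)$ is the angle from the incoming ray to the positively oriented tangent. As $p$ tends to one end of $(0,1)$, the angles $\omega_1,\dots,\omega_k$ all tend to $0$. At the other end they all tend to $\pi$. Thus the total rotation $2(\omega_1+\dots+\omega_k)$ is not constant in $p$. If the boundary is analytic, it is also analytic in $p$. In that case $Z_k(\Omega,\theta)$ is countable, and $F_k(\Omega)=0$.

In general, $\theta_k$ is jointly continuous in $(\Omega,\theta,p)$. If $(\Omega^i,\theta^i)\to(\Omega,\theta)$, then $\limsup_iZ_k(\Omega^i,\theta^i)\subset Z_k(\Omega,\theta)$. By Fatou's lemma and the compactness of $\Sp$, the function $F_k$ is upper semicontinuous on $\mathcal H$. Hence $\bigcap_{k,l\ge1}\{F_k<1/l\}$ is a $G_\delta$ set. It is dense, because it contains the analytic tables. \qed

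\subsection{Proof of Proposition \ref{triangle}}

Take the triangle of altitude $1$ centred at the origin, with inward unit normals $\nu_1,\nu_2,\nu_3$. Let $t_i=\frac13+\nu_i\cdot x$ be the distance to the $i$-th side, and let $s_i=\nu_i^\perp\cdot x$. Then $\sum t_i=1$ and $\sum s_i=0$. For $k=(2l+1)\sqrt3\,\pi$ with $l\in\mathbb N$, consider
$$
u_k:=\sum_{i=1}^3\sin(\pi t_i)\cos(ks_i),\qquad-\Delta u_k=(k^2+\pi^2)u_k .
$$
On the first side, $t_1=0$, $\sin\pi t_2=\sin\pi t_3$ and $|s_2-s_3|=1/\sqrt3$. Hence $\cos ks_2=-\cos ks_3$ and $u_k=0$ there. The other two sides are treated in the same way.

By the Riemann--Lebesgue lemma, $\|u_k\|_2$ has a positive limit as $k\to\infty$, and
$$
\int_\Omega u_k^3\,dx\longrightarrow\frac32\int_\Omega\sin(\pi t_1)\sin(\pi t_2)\sin(\pi t_3)\,dx>0 .
$$
The proposition follows after normalization. \qed

\appendix

\section{Proofs of technical lemmas}

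Let $n$ be the outward unit normal. For a vector field $X$ and a function $w$, both smooth on $\overline\Omega$, we have
\begin{align}
\int_\Omega\Big(\sum_{i,k}\partial_iX_k\,\partial_ie\,\partial_ke-\tfrac12(\dv X)\big(|\nabla e|^2-\lambda^2e^2\big)\Big)&=\tfrac12\int_{\partial\Omega}(X\cdot n)\,|\partial_ne|^2,\label{rellich}\\
\int_\Omega w\big(|\nabla e|^2-\lambda^2e^2\big)=-\int_\Omega e\,\nabla w\cdot\nabla e&=\tfrac12\int_\Omega e^2\Delta w .\label{green}
\end{align}
Identity \eqref{green} holds because $e\in H^1_0(\Omega)$. Identity \eqref{rellich} is the divergence theorem for $(X\cdot\nabla e)\nabla e-\frac12(|\nabla e|^2-\lambda^2e^2)X$, and it needs justification only at the vertices.

Near a vertex $z$, the table lies in a sector of opening less than $2\pi$. In polar coordinates about the axis of the sector, comparison with a barrier $|x-z|^{b}\cos(b'\vartheta)$, with $1/2<b<b'$, gives $e=O(|x-z|^b)$ for fixed $\lambda$. By Caccioppoli's inequality, $\int_{B(z,\varepsilon)}|\nabla e|^2=o(\varepsilon)$. Hence cutting $X$ off at distance $\varepsilon$ from the vertices changes the left side of \eqref{rellich} by $o(1)$.

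Since $\Omega$ is Lipschitz, there is a smooth field with $X\cdot n\ge c$ on all the sides. For this field, monotone convergence gives Rellich's bound
\begin{equation}\label{trace}
\int_{\partial\Omega}|\partial_ne|^2\le C\lambda^2 .
\end{equation}
Then \eqref{rellich} follows for every $X$ by dominated convergence. Its right side is at most $C\lambda^2\|X\|_\infty$ in absolute value.

\begin{proof}[Proof of Lemma \ref{ball}]
Let $\phi:=(r^2+|x-x_0|^2)^{1/2}$ and $w:=r^2\phi^{-3}$. Then $|\nabla\phi|\le1$, the Hessian of $\phi$ is at least $w$ times the identity, and
$$
|\Delta^2\phi|+|\Delta w|\le Cr^{-2}w .
$$
We use \eqref{rellich} with $X=\nabla\phi$, and \eqref{green} with weight $\Delta\phi$. This gives
$$
\int w|\nabla e|^2\le C\lambda^2+Cr^{-2}\int we^2 .
$$
By \eqref{green} with weight $w$, the same bound holds for $\lambda^2\int we^2$. If $\lambda r\ge L$ for a large constant $L$, the last term can be absorbed, and we obtain $\int w(\lambda^2e^2+|\nabla e|^2)\le C\lambda^2$. Since $w\ge c/r$ on $B(x_0,r)$, the first claim follows for $r\ge L/\lambda$. It extends to $r\ge1/\lambda$ by enlarging the ball.

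The function $|e(x)|\exp(\lambda t)$ is subharmonic on $\R^3$. The mean value inequality on a ball of radius $1/\lambda$ gives $e(x)^2\le C\lambda^2\int_{B(x,1/\lambda)}e^2\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
Since there are no cusps, there is $c_1>0$ such that, for small $\rho$, the normal coordinates map $\{\rho\le\sigma\le\ell-\rho,\ 0<s\le c_1\rho\}$ diffeomorphically into $\Omega$. We choose $r_0$ so small that $r\le c_1\rho/2$ and that the Jacobian lies in $[0.95,1.05]$.

Let $\alpha(s)$ be a non-increasing cutoff, equal to $1$ for $s\le c_1\rho/2$ and to $0$ for $s\ge c_1\rho$. Let $\beta(\sigma)\in[0,1]$ be equal to $1$ on $[2\rho,\ell-2\rho]$ and supported in $[\rho,\ell-\rho]$. We take both smooth, with first derivatives $O(1/\rho)$. Define
$$
X:=-\alpha\beta\,\frac{r^2}{(r+s)^2}\,\nu,\qquad w(s):=\frac{2r^2}{(r+s)^3},\qquad W:=\alpha\beta w .
$$
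Let $V$ be the union of the balls of radius $C\rho$ about the endpoints of $\Gamma$, with $C$ so large that $V$ contains the part of the support of $X$ where $\beta'\neq0$. Using $r^2=\rho^3$ on the support of $\alpha'$, and $w\le2/r\le2\lambda$, $1/\rho\le\lambda$, we find
$$
\big|\nabla X-W\,\nu\otimes\nu\big|\le C\big(1+\rho^{-1}\mathbf 1_V\big),\qquad\big|\nabla W-\alpha\beta w'\nu\big|\le C\lambda\big(1+\rho^{-1}\mathbf 1_V\big).
$$
By Lemma \ref{ball},
$$
\int\big(1+\rho^{-1}\mathbf 1_V\big)\big(|\nabla e|^2+\lambda^2e^2\big)\le C\lambda^2 .
$$
Hence \eqref{rellich}, \eqref{trace} and the first equality in \eqref{green}, with weight $W$, yield
\begin{equation}\label{almost}
\int W|\partial_se|^2+\frac12\int\alpha\beta\,w'\,e\,\partial_se\le C\lambda^2 .
\end{equation}

We absorb the second term by Hardy's inequality. Let $f(0)=0$, and let $M:=\int_0^\infty\alpha(r+s)^{-4}|ff'|\,ds$. Integrating the derivative of $\alpha(r+s)^{-4}f^2$ and using $\alpha'\le0$, we get $\int\alpha(r+s)^{-5}f^2\,ds\le M/2$. The Cauchy--Schwarz inequality then gives $M\le\frac12\int\alpha(r+s)^{-3}|f'|^2\,ds$. Since $\frac12|w'|=3r^2(r+s)^{-4}$, this means that
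$$
\frac12\int\alpha\,|w'|\,|ff'|\,ds\le\frac34\int\alpha\,w\,|f'|^2\,ds .
$$
We apply this to $f=e$ on each normal segment. As $\frac34\cdot\frac{1.05}{0.95}<1$, \eqref{almost} gives $\int W|\partial_se|^2\le C\lambda^2$.

On $U_r(\Gamma)$ we have $W\ge1/(4r)$, which proves the bound for $\partial_se$. The bound for $e$ follows from the Poincar\'e inequality on the normal segments of length $r$.
\end{proof}

\end{document}
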